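# Exact critical temperatures for block and multipartite entanglement in harmonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find in closed form the temperature at which the two halves of a thermal harmonic lattice become separable, in every dimension and for every trapping potential. It is $k_BT_{\rm blocks}=(\hbar/\pi)\,\mathrm{AGM}(2\omega,\omega_{\max})$, where $\omega$ is the coupling, $\omega_{\max}$ is the highest phonon frequency and AGM is the arithmetic-geometric mean. In one dimension this is also the exact threshold for genuine multipartite entanglement: the entanglement depth of a long ring equals its size below $T_{\rm blocks}$ and is bounded above it. We then determine the distance over which two half-lattices remain entangled at low temperature, including the leading constant. It grows as $1/T$ in a trapped lattice and as $(1/T)\ln(1/T)$ when the trap is removed.

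## I. Introduction

A many-body system that is warmed up loses its entanglement in stages. Correlations between distant regions, between adjacent blocks and between all the particles at once can each become classical at a different temperature. These temperatures are rarely known exactly, since one must both detect entanglement below the threshold and prove separability above it. Here we do both for the harmonic lattice.

Anders [1] estimated the critical temperature for nearest neighbour entanglement, $T_{\rm n.n.}\approx0.5\,\hbar\omega/k_B$ for a weakly trapped chain, added an energy witness, and drew an entanglement phase diagram. Its upper boundary, the temperature $T_{\rm crit}$ of full separability, is known exactly from Anders and Winter [2]. Entanglement between blocks enters that diagram as a single numerical point, taken from Audenaert *et al.* [3]. Ferraro *et al.* [4] computed numerically where the negativity between two halves of the chain vanishes, and proved an upper bound on that temperature. Further numerical results are in [5]. To our knowledge, neither its exact value nor separability immediately above it has been established.

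More is now known about spin chains. Sharp distance thresholds for the negativity were seen numerically in the Ising chain [6], and Scalet [7] proved that sufficiently distant half-chains are separable at any positive temperature. Pilatowsky-Cameo *et al.* [8] bounded this distance, and also the entanglement depth, by $\exp\exp O(1/T)$. They left bosonic systems open. For Gaussian states, entanglement across every bipartition has recently been shown to imply genuine multipartite entanglement [9,10]. Combined with [1], this gives genuine multipartite entanglement below $T_{\rm n.n.}$, but does not say where it ends.

The paper is organised as follows. Section II introduces the model and the entanglement conditions. In Section III we derive the exact block temperature,

$$k_BT_{\rm blocks}=\frac{\hbar}{\pi}\,\mathrm{AGM}\Big(2\omega,\sqrt{\delta^2+4d\,\omega^2}\Big),\tag{1}$$

for dimension $d$ and trapping frequency $\delta$. In Section IV we show that no bipartition of a long ring becomes separable at a lower temperature, so that (1) also marks the end of genuine multipartite entanglement. Section V treats blocks at a distance. Section VI collects the thresholds in a phase diagram, and Section VII concludes.

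## II. The model

### A. Hamiltonian and phononic spectrum

We consider the cubic lattice of [1],

$$\hat H=\sum_{R}\Big(\frac{\hat p_R^2}{2m}+\frac{m\delta^2\hat u_R^2}{2}\Big)+\sum_{\langle R,R'\rangle}\frac{m\omega^2(\hat u_R-\hat u_{R'})^2}{2}.$$

The Cartesian components decouple, so we keep one per site. We set $\hbar=k_B=m=\omega=1$ and $\beta=1/T$. The potential energy is then $\frac12\hat u\cdot V\hat u$, with $V=\delta^2-\Delta$ and $\Delta$ the lattice Laplacian. We assume $\delta>0$, and statements about the untrapped lattice refer to the limit $\delta\to0$. The lattice is infinite unless a ring is specified.

For the chain, define $k\in(0,1)$ by $k+1/k=\mu:=2+\delta^2$, and the correlation length $\xi=1/\ln(1/k)$. The phonon frequency $\epsilon>0$ at $z=e^{i\theta}$ satisfies

$$\epsilon^2=\mu-z-\frac1z=-\frac{D(z)}{z},\qquad D(z)=(1-z/k)(1-kz).\tag{2}$$

In $d$ dimensions, a Fourier transformation in $d-1$ directions splits the lattice into independent chains with trapping frequencies

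$$\delta_q^2=\delta^2+4\sum_{i=1}^{d-1}\sin^2(q_i/2).\tag{3}$$

### B. Thermal states and covariance matrix

Put $f=\epsilon\tanh(\beta\epsilon/2)$ and $g=\epsilon\coth(\beta\epsilon/2)$, and let $F$ and $G$ be the same functions of $\sqrt V$. The thermal state is Gaussian, with no position-momentum correlations and [3]

$$2\langle\hat u\hat u^T\rangle=U:=F^{-1},\qquad 2\langle\hat p\hat p^T\rangle=G.$$

Both $U$ and $G$ decrease strictly with $\beta$. With $\nu_n=2\pi n/\beta$ we have the partial fraction expansions

$$g=\frac{\epsilon^2}{f}=\frac2\beta\sum_{n\in\mathbb Z}\frac{\epsilon^2}{\epsilon^2+\nu_n^2},\qquad f=\frac2\beta\sum_{n\in\mathbb Z+1/2}\frac{\epsilon^2}{\epsilon^2+\nu_n^2}.\tag{4}$$

Define $z_n\in(0,k]$ by $z_n+1/z_n=\mu+\nu_n^2$. On the chain, $(V+\nu_n^2)^{-1}$ has entries $z_n^{|i-j|+1}/(1-z_n^2)$. Hence, for $j\ge1$,

$$U_{0j}=\frac2\beta\sum_{n\in\mathbb Z}\frac{z_n^{j+1}}{1-z_n^2},\qquad G_{0j}=-\frac2\beta\sum_{n\in\mathbb Z}\frac{\nu_n^2z_n^{j+1}}{1-z_n^2}.\tag{5}$$

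The entry $F_{0j}$ is given by the second formula with $n\in\mathbb Z+1/2$.

### C. Entanglement conditions for blocks

Let $X$ and $Y$ be disjoint sets of sites, let $S=X\cup Y$, and let $J$ equal $-1$ on $X$ and $+1$ on $Y$. A subscript $S$ denotes the restriction of a matrix to $S$. Infinite regions are called separable if all their finite parts are. They are called NPT if some finite parts have a non-positive partial transpose, which implies entanglement. We use two standard criteria.

**(a)** The regions are NPT if there are real $a,b\in\ell^2(S)$ with [11,12]

$$W(a,b):=\langle a,Ua\rangle+\langle b,Gb\rangle-2\langle a,Jb\rangle<0.\tag{6}$$

When $S$ is the whole lattice, the minimum of $W$ over $a$ is

$$Q_J(b)=\langle b,Gb\rangle-\langle Jb,FJb\rangle.$$

**(b)** The regions are separable if a real positive invertible matrix $A$, block diagonal with respect to them, satisfies $A\le G_S$ and $A^{-1}\le U_S$. The covariance matrix then dominates $A^{-1}\oplus A$, which belongs to a pure product state, and this implies separability [12]. The same holds for more than two regions. The condition passes to finite subsets $S'$ because $(A_{S'})^{-1}\le(A^{-1})_{S'}$.

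For two half-chains these criteria leave no gap. Take $Y=\{j\ge0\}$ and $X=\{j\le-r\}$, at distance $r\ge1$. As in [3], we split vectors into even and odd parts under the reflection $j\mapsto-r-j$. On these parts $U_S$ acts as the matrices

$$(U_\pm)_{ij}=U_{ij}\pm U_{0,i+j+r},\qquad i,j\ge0,$$

and $G_\pm$ are defined in the same way. By (5), $U_+-U_-$ and $G_--G_+$ are positive combinations of the rank-one matrices $z_n^iz_n^j$. Thus $U_+\ge U_-$ and $G_-\ge G_+$.

Suppose that $W(a,b)\ge0$ for all odd $a$ and even $b$. Minimising over $b$ gives $G_+^{-1}\le U_-$. Then (b) holds with $A$ equal to $G_+$ on $Y$ and to its mirror image on $X$. We have shown:

**(c)** Two half-chains are separable if $W(a,b)\ge0$ for all odd $a$ and even $b$. Otherwise they are NPT.

A similar coincidence was observed numerically for regions in the lattice vacuum [13].

For parallel half-spaces in $d$ dimensions, $W$ is an integral over $q$ of the forms for the chains (3), and these depend continuously on $q$. The construction of $A$ can be made for each $q$. The half-spaces are therefore separable if all the corresponding pairs of half-chains are, and NPT otherwise.

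## III. Block entanglement in $d$ dimensions

### A. Reduction to a zero mode

We begin with adjacent half-chains, $r=1$. Now $S$ is the whole chain and $U_-=F_-^{-1}$, so (c) says that the halves are separable exactly when

$$M:=G_+-F_-\ge0.$$

The operator $M$ is norm continuous and strictly decreasing in $\beta$, and is positive definite for small $\beta$. It differs from the positive definite operator $G_+-F_+$ by a Hankel matrix with exponentially decaying entries, which is compact. Its essential spectrum is thus strictly positive. The critical inverse temperature is therefore the smallest $\beta$ for which $M\psi=0$ has a nonzero solution.

Let $\psi$ be a real solution and $\chi=G_+\psi=F_-\psi$. Write $\psi(z)=\sum_{j\ge0}\psi_jz^j$, and likewise $\chi(z)$. On the unit circle the two equations read

$$z\chi(z)+\chi(1/z)=g\,[z\psi(z)+\psi(1/z)],$$
$$z\chi(z)-\chi(1/z)=f\,[z\psi(z)-\psi(1/z)].$$

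Since $(g+\epsilon)/(g-\epsilon)=-(f+\epsilon)/(f-\epsilon)=e^{\beta\epsilon}$, they are equivalent to

$$\phi_\pm(1/z)=z\,e^{\pm\beta\epsilon}\phi_\mp(z),\qquad\phi_\pm:=\chi\pm\epsilon\psi.\tag{7}$$

This is a matrix Wiener–Hopf problem on an elliptic curve. A problem of the same type occurs for free fermions in imaginary time [14]. We solve ours through the classical connection between Pell equations and elliptic integrals, which goes back to Abel.

### B. Solution for the zero mode

Adding and subtracting the equations (7) expresses $\psi(1/z)$ and $\chi(1/z)$ through $\psi(z)$ and $\chi(z)$. The coefficients involve only $z$, $\cosh\beta\epsilon$ and $\epsilon^{\pm1}\sinh\beta\epsilon$, which are holomorphic for $z\ne0$. Comparing Fourier coefficients shows that $\psi_j$ and $\chi_j$ decay faster than any exponential. Thus $\psi$ and $\chi$ are entire.

Multiplying the equations (7) shows that the entire function $z\phi_+\phi_-=z\chi^2+D\psi^2$ is invariant under $z\mapsto1/z$. By Liouville's theorem it equals the constant $\psi_0^2$. This constant cannot be zero, because $z\chi^2$ and $D\psi^2$ vanish at the origin to orders of different parity. We normalise $\psi_0=1$, so that

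$$D\psi^2+z\chi^2=1.\tag{8}$$

Next consider

$$P(z):=\epsilon z\,\partial_z\ln\frac{\phi_+}{\phi_-}=(1-z^2)\psi\chi+2zD\,(\psi\chi'-\psi'\chi),$$

where the second form uses (8) and shows that $P$ is entire. By (7), the values of $\phi_+/\phi_-$ at $z$ and $1/z$ have product $e^{2\beta\epsilon}$. Differentiation gives

$$P(z)-P(1/z)=\beta\,(1/z-z).\tag{9}$$

Liouville's theorem now yields $P=c-\beta z$, with $c=\chi_0$.

In the upper half plane choose the branches of $\sqrt z$ and $\sqrt D$ that are positive on $(0,k)$. By (8), $\sqrt D\psi+i\sqrt z\chi$ has no zeros, and its logarithmic derivative is $iP/(2\sqrt{zD})$. Consequently

$$\psi=\frac{\cos\Phi}{\sqrt D},\qquad\chi=\frac{\sin\Phi}{\sqrt z},\qquad\Phi(z)=\int_0^z\frac{(c-\beta\zeta)\,d\zeta}{2\sqrt{\zeta D(\zeta)}}.\tag{10}$$

Since $\psi$ is finite at the zeros of $D$, both $\Phi(k)$ and $\Phi(1/k)$ are odd multiples of $\pi/2$. Their difference is purely imaginary, and so it vanishes.

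Let $K,E$ be the complete elliptic integrals of modulus $k$, and $K',E'$ those of modulus $\sqrt{1-k^2}$. The substitution $\zeta=ky^2$ gives

$$\Phi(k)=\sqrt k\,\Big[cK-\frac\beta k(K-E)\Big],\qquad\Phi(1/k)-\Phi(k)=i\sqrt k\,\Big[cK'-\frac\beta kE'\Big].$$

Hence $c=\beta E'/(kK')$. Legendre's relation $EK'+E'K-KK'=\pi/2$ then gives $\Phi(k)=\pi\beta/(2\sqrt kK')$. A zero mode can therefore exist only if $\beta$ is an odd multiple of

$$\beta_*=\sqrt k\,K'.\tag{11}$$

Conversely, take $\beta=\beta_*$ and $c=E'/\sqrt k$, and define $\psi$ and $\chi$ by (10). The function $\Phi$ is imaginary on $(-\infty,0)$, real on $(0,k)$ and $(1/k,\infty)$, and has real part $\pi/2$ on $[k,1/k]$. So $\psi$ and $\chi$ are real on the real axis and bounded near the branch points. They extend by reflection to entire functions, which satisfy (8) and (9).

As $\phi_+/\phi_-=z\phi_+^2$, Eq. (9) says that $|\phi_+|^2e^{-\beta\epsilon}$ is constant on the circle. At $z=1$ we have $\epsilon=\delta$ and $\sqrt D=-i\delta$, so $\phi_+(1)=e^{\operatorname{Im}\Phi(1)}$. Using $\Phi(k)=\Phi(1/k)$, and substituting $\zeta\mapsto1/\zeta$ on $(1,1/k)$, we find

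$$2\operatorname{Im}\Phi(1)=\beta\int_k^1\frac{1/\zeta-\zeta}{2\zeta\,\epsilon(\zeta)}\,d\zeta=\beta\,[\epsilon(1)-\epsilon(k)]=\beta\delta.$$

The constant is thus one, and on the circle

$$|\phi_\pm|=e^{\pm\beta_*\epsilon/2},\qquad z\phi_+\phi_-=1.\tag{12}$$

These relations imply (7), so a zero mode exists at $\beta_*$.

### C. Critical temperature

Gauss's formula $K'=\pi/[2\,\mathrm{AGM}(1,k)]$ [15], followed by one step of the AGM iteration, turns (11) into

$$\beta_*=\frac{\pi}{\mathrm{AGM}(2,\sqrt{\delta^2+4})}\le\frac\pi2.$$

This decreases with $\delta$. In $d$ dimensions the last of the chains (3) to become separable is therefore the one with $\delta_q^2=\delta^2+4(d-1)$.

> **Result 1.** For all $d\ge1$ and $\delta>0$, the two halves of the infinite lattice on either side of a coordinate plane are NPT for $T<T_{\rm blocks}$ and separable for $T\ge T_{\rm blocks}$, where $T_{\rm blocks}$ is given by (1).

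For $\delta\to0$, the ratio $k_BT_{\rm blocks}/\hbar\omega$ is $2/\pi\approx0.637$ in one dimension, $0.763$ in two and $0.854$ in three. For the chain with $\delta=\omega/\sqrt{20}$, Eq. (1) gives $0.639$. The value read off in [1] from a plot in [3] is about $0.63$.

## IV. Genuine multipartite entanglement (1D)

The entanglement depth of a state is the least $n$ for which it is a mixture of states that factorise into groups of at most $n$ sites. A state of $N$ sites is genuinely multipartite entangled if its depth is $N$. For a Gaussian state this holds if and only if the state is entangled across every bipartition [9,10]. We use the zero mode to test all bipartitions at once. In Subsections A and B, $\beta=\beta_*$.

### A. Decay of the zero mode

Write $\psi_n=(-1)^nx_n$ and $\chi_n=(-1)^ny_n$, so that $x_0=1$ and $y_0=c$, and put $t=x_1$. We show that for $n\ge1$

$$0\le x_n\le\frac{t\,x_{n-1}}{n},\qquad t\le\frac14,\qquad\beta-2ct\ge0.98\,\beta t,\qquad0\le y_n\le\frac{\beta x_{n-1}}{2n}.\tag{13}$$

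*First inequality.* We have $\operatorname{Im}\Phi\ge0$ on the real axis. On $(k,1/k)$ this holds because $P$ changes sign once, from positive to negative, and the integral over the whole interval vanishes. At infinity, $\Phi-\beta\sqrt z$ tends to a real constant. The minimum principle gives $\operatorname{Im}\Phi>0$ in the upper half plane, so all zeros $\zeta_i$ of $\psi$ are real and positive.

Since $\psi$ has order at most $1/2$, Hadamard's theorem gives $\psi=\prod_i(1-z/\zeta_i)$. The $x_n$ are thus the elementary symmetric functions of the positive numbers $1/\zeta_i$. These obey $0\le nx_n\le x_1x_{n-1}$.

*Second inequality.* Differentiating (10) gives $\chi+2z\chi'=P\psi$ and $D'\psi+2D\psi'=-P\chi$. The first equation, and the two lowest orders of the second, yield

$$(2n+1)y_n=cx_n+\beta x_{n-1},\qquad2t=c^2-\mu,\qquad c(\beta-2ct)=\tfrac32+3x_2-\tfrac92t^2.\tag{14}$$

With $\lambda=(1-k)^2/(1+k)^2$, the bound $t\le1/4$ is equivalent to $E'^2/(1+k)^2\le(5+3\lambda)/8$. The Gauss–Kummer series [15],

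$$\frac{E'}{1+k}=\frac\pi4\sum_{n\ge0}\binom{1/2}{n}^2\lambda^n,$$

shows that $E'^2/(1+k)^2$ is convex in $\lambda$. It equals $\pi^2/16<5/8$ at $\lambda=0$ and $1$ at $\lambda=1$, which proves the bound.

*Remaining inequalities.* Equation (14) now gives $c(\beta-2ct)\ge39/32$. In particular $2ct<\beta$, so $c\beta t\le\beta^2/2\le\pi^2/8$. The third inequality follows from $39/(4\pi^2)>0.98$. The fourth follows from (14) and $cx_n\le\beta x_{n-1}/(2n)$.

### B. Arbitrary bipartitions

Let $J$ be any non-constant periodic sign pattern on the chain, and let $L$ be the length of its shortest run of equal signs. We may assume that $J=+1$ on the sites $0,\dots,L-1$. Then $J=-1$ on at least $L$ sites to either side. We construct $b$ with $\|b\|\ge1$ and $Q_J(b)\le0$.

*The case $L\ge2$.* Extend $\psi$ evenly and $\chi$ oddly about the bond $(-1,0)$. From each, subtract $(-1)^L$ times its mirror image under $j\mapsto L-1-j$. Call the results $b$ and $a$, respectively. Note that $b_0=1+x_{L-1}\ge1$.

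The operator $G$ maps the even extension of $\psi$ to that of $\chi$, and $U$ maps the odd extension of $\chi$ to that of $\psi$. We can therefore evaluate $W(a,b)$ site by site. On $0,\dots,L-1$ we have $Ua=b$ and $Gb=a$, so these sites contribute zero. At the sites $L+n$ and $-1-n$, with $n\ge0$, we have up to a common sign

$$b=x_{L+n}-x_n,\quad Gb=y_{L+n}-y_n,\quad a=y_{L+n}+y_n,\quad Ua=x_{L+n}+x_n.$$

Put $C_n=x_ny_{L+n}-x_{L+n}y_n$. Such a site contributes $4x_{L+n}y_{L+n}-2C_n$ if $J=-1$, and $4x_ny_n+2C_n$ if $J=+1$. The second case requires $n\ge L$. Hence

$$\tfrac14W(a,b)\le-C_0+\sum_{n\ge1}|C_n|+4\sum_{n\ge L}x_ny_n.$$

We compare the three terms with $\kappa=\beta tx_{L-1}/(2L+1)$. By (13) and (14),

$$C_0=\frac{\beta x_{L-1}-2Lcx_L}{2L+1}\ge\frac{(\beta-2ct)\,x_{L-1}}{2L+1}\ge0.98\,\kappa.$$

Because $L\ge2$, Eq. (13) also gives $x_{L-1}\le1/4$ and $x_{L+n-1}\le8^{-n}x_{L-1}$. For $n\ge1$, both products in $C_n$ are non-negative and at most $\beta t^nx_{L+n-1}/(2L+2n)$, which is at most $4\kappa\,32^{-n}$. Therefore

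$$\sum_{n\ge1}|C_n|\le\frac4{31}\kappa,\qquad\sum_{n\ge L}x_ny_n\le\sum_{n\ge L}\frac{\beta tx_{n-1}^2}{2n^2}\le\frac{64}{63}\,\frac{\beta tx_{L-1}^2}{2L^2}\le\frac{10}{63}\kappa.$$

Since $4/31+40/63<0.98$, we obtain $Q_J(b)\le W(a,b)\le0$.

*The case $L=1$.* Put $w_j=(G-F)_{0j}$ and $\sigma_j=-(G+F)_{0j}$, so that $M_{ij}=w_{i-j}-\sigma_{i+j+1}$. By (5), $\sigma_j>0$ for $j\ge1$. Only frequencies $|\nu_n|\ge\pi/\beta\ge2$ contribute to $\sigma_j$. For these $z_n<1/5$, so $\sigma_3\le\sigma_1/25$.

Since $M\ge0$ and $M_{jj}\le w_0$, we have $|M_{0j}|\le\sqrt{M_{00}w_0}$. The first row of $M\psi=0$, with $\sum_{j\ge1}x_j\le1/3$, then gives $0\le M_{00}\le w_0/9$. It follows that

$$\tfrac89w_0\le\sigma_1\le w_0,\qquad w_2=M_{02}+\sigma_3\le\big(\tfrac13+\tfrac1{25}\big)w_0.$$

For $b=(1,2,1)$ on the sites $-1,0,1$, these bounds give $Q_J(b)=6w_0+2w_2-8\sigma_1<0$.

### C. Finite rings

*Below the block temperature.* The matrices $F$ and $G$ of a ring of $N$ sites are the periodisations of those of the chain. On an arc of at most $N/2$ sites, the two versions differ in norm by $o(1)$ as $N\to\infty$.

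A bipartition of the ring defines a periodic pattern $J$. If $L\le N/8$, we take the vector $b$ just constructed and truncate it at distance $N/8$ from the run. If $L>N/8$, we take the even extension of $\psi$ about one cut, truncated at distance $N/8$. Without truncation this vector has $Q_J=0$ for a single cut.

By (13), in both cases $\|b\|\ge1$, and on the ring $Q_J(b)\le o(1)$ at $\beta_*$, uniformly in $J$. Passing to any fixed $\beta>\beta_*$ lowers $Q_J(b)$ by at least a fixed positive multiple of $\|b\|^2$. Thus every bipartition is NPT for large $N$.

*Above the block temperature.* Fix $\beta<\beta_*$, and let $F_*$ and $G_*$ denote $F$ and $G$ at $\beta_*$. Divide the ring into two or more arcs, each of at least $2B$ sites. Let $V'\le V$ be the potential with the springs between arcs removed, and put

$$A=\sqrt{V'}\coth\big(\beta_*\sqrt{V'}/2\big).$$

This matrix is block diagonal. By (4), $g$ is an operator monotone function of $\epsilon^2$, so $A\le G_*\le G$. To apply (b), it remains to prove $A\ge F$.

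On the infinite chain with one spring removed, the corresponding matrix is $G_+\oplus G_+$. It dominates $F_*$ because $M\ge0$ at $\beta_*$. To transfer this to the ring, approximate $f$ and $g$ at $\beta_*$ uniformly within $\eta$ by polynomials of degree $n$ in $\epsilon^2$. This replaces $A-F_*$ by a matrix $\Theta$ of range $n$, with error at most $2\eta$.

If $B>2n+2$, the restriction of $\Theta$ to any $B$ consecutive sites is affected by at most one missing spring. It coincides with a restriction of the corresponding matrix on the infinite chain, and so is at least $-2\eta$. Sum these $N$ restrictions and divide by $B$. The result is at least $-2\eta$ and has entries $(1-|i-j|/B)\Theta_{ij}$. Therefore

$$A-F_*\ge-4\eta-O(n^2/B).$$

The difference $F_*-F$ is bounded below by a positive constant. Choosing first $\eta$ small and then $B$ large, independently of $N$, gives $A\ge F$.

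> **Result 2.** Consider the ring of $N$ sites with $\delta>0$.
>
> (i) For each $T<T_{\rm blocks}$ and all sufficiently large $N$, the state is NPT across every bipartition. Its entanglement depth is $N$.
>
> (ii) For each $T>T_{\rm blocks}$ there is a length $L_0$, independent of $N$, such that the state is separable with respect to every division into arcs of at least $L_0$ sites. Its entanglement depth is less than $2L_0$.

### D. Interpretation

By (13), the last entanglement to survive across a cut is carried by a mode with amplitudes at most $4^{-n}/n!$. Different cuts are thus nearly independent, and Subsection B shows that bringing them together never lowers the threshold. A single cut therefore decides the behaviour of the whole ring.

Part (i) also shows that the bounded entanglement depth of thermal spin chains [8] does not extend to bosons, even with a gap and nearest neighbour coupling.

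## V. Dependence on the distance between blocks

We now trace out the sites between two half-lattices at distance $r$. Let the entanglement length $\ell(\beta)$ be the largest $r$ for which they are entangled. For the chain we will compare it with

$$R(\beta)=\xi\,\delta\sqrt{\delta^2+4}\oint\frac{\Lambda}{\epsilon^2},\qquad\Lambda=\ln\frac{\sinh(\beta\epsilon/2)}{\beta\epsilon/2}\ge0,\tag{15}$$

where $\oint$ is the average over the unit circle. We use elementary facts about the Hardy spaces $H^1$ and $H^2$ of the disc [16].

### A. Reduction to one analytic function

Let $a$ be odd and $b$ even, and let $a(z),b(z)\in H^2$ be the generating functions of their restrictions to $Y$. Put $Z=z(a^2-\epsilon^2b^2)=za^2+Db^2\in H^1$. Since $\epsilon^2=-\nu_n^2$ at $z_n$, Eqs. (5) and (6) give

$$\frac W2=\oint\frac{e^{-\beta\epsilon/2}|a+\epsilon b|^2+e^{\beta\epsilon/2}|a-\epsilon b|^2}{2\epsilon\sinh(\beta\epsilon/2)}-\frac2\beta\sum_{n\in\mathbb Z}\frac{z_n^rZ(z_n)}{1-z_n^2}.$$

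The inequality between arithmetic and geometric means yields

$$\frac\beta4W\ge\oint\frac{e^{-\Lambda}|Z|}{\epsilon^2}-\sum_{n\in\mathbb Z}\frac{z_n^rZ(z_n)}{1-z_n^2},\tag{16}$$

with equality if $|a+\epsilon b|=e^{\beta\epsilon/2}|a-\epsilon b|$ on the circle.

Let $\Omega(z)$ be the outer function with $|\Omega|=e^\Lambda$ on the circle and $\Omega(0)>0$. The Poisson kernel at the point $e^{-s}$ is

$$\frac{\sinh s}{\cosh s-\cos\theta}=\sum_{j\in\mathbb Z}\frac{2s}{s^2+(\theta+2\pi j)^2}.$$

At $s=1/\xi$ it equals $\delta\sqrt{\delta^2+4}/\epsilon^2$, and after division by $s$ it is decreasing in $s$. Since $\Lambda\ge0$, we conclude that

$$\Omega(k)=k^{-R},\qquad0<\Omega(z_n)\le z_n^{-R}.\tag{17}$$

### B. Entanglement at short distance

The zero mode of Section III lets us reach equality in (16). Suppose that $\beta=2l\beta_*$ with $l$ odd, and define $a$ and $b$ by

$$a\pm\epsilon b=\sqrt\Omega\;z^{(l-1)/2}(\chi\pm\epsilon\psi)^l.$$

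On expanding, $\epsilon$ enters $a$ and $b$ only through even powers up to $\epsilon^{l-1}$. The factor $z^{(l-1)/2}$ cancels their poles, so $a$ and $b$ lie in $H^2$ and have real coefficients.

By (12), equality holds in (16) and $Z=\Omega$. The integral in (16) is then $\oint\epsilon^{-2}=k/(1-k^2)$. Every term of the sum is positive, and the term $n=0$ equals $k^{r-R}/(1-k^2)$. Hence $W<0$ for all $r\le R+1$, and $\ell\ge R$.

These values of $\beta$ are spaced by $4\beta_*\le2\pi$, and both $\ell$ and $R$ are non-decreasing in $\beta$. Thus $\ell(\beta)\ge R(\beta-2\pi)$ for all $\beta>2\pi$.

### C. Separability at long distance

Let $r=R+1+\tau$ with $\tau\ge2$, and let $a$ and $b$ be arbitrary. Let $v\in H^2$ be the square root of the outer factor of $kZ/[(1-kz)^2\Omega]$. Since $\epsilon^2=|1-kz|^2/k$ on the circle, the integral in (16) equals $\|v\|^2$. An inner factor has modulus at most one. By (17) and $z_n\le k$, the sum in (16) is therefore at most

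$$\sum_{n\in\mathbb Z}\frac{z_n^\tau}{1-z_n^2}\,\big|(1-kz_n)v(z_n)\big|^2.\tag{18}$$

Split off the component of $v$ along $1/(1-kz)$ by writing

$$(1-kz)v=\alpha\sqrt{1-k^2}+(z-k)\tilde v,\qquad\|v\|^2=|\alpha|^2+\|\tilde v\|^2.$$

The term $n=0$ of (18) is $k^\tau|\alpha|^2$. For the others we use $|x+y|^2\le2|x|^2+2|y|^2$, together with

$$|\tilde v(z_n)|^2\le\frac{\|\tilde v\|^2}{1-z_n^2},\qquad k-z_n\le1-z_n^2,\qquad\frac{1-k^2}{1-z_n^2}\le\frac{1-k^\tau}{1-z_n^\tau}.$$

The last inequality is the convexity of $x^{\tau/2}$. We find that (18) is at most

$$k^\tau|\alpha|^2+\Sigma\,\big[(1-k^\tau)|\alpha|^2+\|\tilde v\|^2\big],\qquad\Sigma=\sum_{n\ge1}\frac4{z_n^{-\tau}-1}.$$

If $\Sigma\le1$, this does not exceed $\|v\|^2$. Then $W\ge0$, and the half-chains are separable by (c).

The definition of $z_n$ gives $1/z_n\ge1+\nu_n$. So $z_n^{-\tau}-1$ is at least $\tau(\tau-1)\nu_n^2/2$, and also at least $k^{2-\tau}\nu_n^2$. With $\sum_{n\ge1}\nu_n^{-2}=\beta^2/24$ we obtain

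$$\Sigma\le\min\Big\{\frac{\beta^2}{3\tau(\tau-1)},\ \frac{\beta^2k^{\tau-2}}6\Big\}.$$

This is at most one once $\tau\ge2+\min\{\beta,\,2\xi\ln(1+\beta)\}$.

> **Result 3.** For the chain, for all $\delta>0$ and $\beta>2\pi$,
> $$R(\beta-2\pi)\le\ell(\beta)\le R(\beta)+3+\min\{\beta,\,2\xi\ln(1+\beta)\}.\tag{19}$$
> In $d$ dimensions, $\ell$ is the largest entanglement length among the chains (3).

### D. Low temperatures

The two sides of (19) agree to leading order. To see this, use

$$\frac{\beta\epsilon}2-\ln(1+\beta\epsilon)\le\Lambda\le\min\Big\{\frac{\beta\epsilon}2,\frac{\beta^2\epsilon^2}{24}\Big\}.$$

For the chain with fixed $\delta>0$, Gauss's formula for $\oint\epsilon^{-1}$ gives

$$\ell=\gamma(\delta)\,\beta+O(\ln\beta),\qquad\gamma(\delta)=\frac{\xi\,\delta\sqrt{\delta^2+4}}{2\,\mathrm{AGM}(\delta,\sqrt{\delta^2+4})}.\tag{20}$$

In $d$ dimensions, $\gamma(\delta)$ is replaced by $\max_q\gamma(\delta_q)$.

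For a weak trap, $\delta\le1/\beta$, the prefactor in (15) is $2+O(\delta^2)$. The range $|\theta|<1/\beta$ contributes $O(\beta)$, and so does the term $\ln(1+\beta\epsilon)$ outside that range. As $\int_{1/\beta}^\pi d\theta/\epsilon=\ln\beta+O(1)$, we find

$$\ell=\frac\beta\pi\ln\beta+O(\beta),\qquad\text{uniformly for }0<\delta\le1/\beta.\tag{21}$$

Equation (21) holds unchanged in every dimension. The chain $q=0$ provides the lower bound. For each of the chains (3),

$$R\le\big[1+O(\delta_q^2)\big]\,\frac\beta\pi\int_0^\pi\min\{\beta,1/\epsilon\}\,d\theta.$$

This integral is at most $\ln\beta+O(1)$ and at most $\pi/\delta_q$, which provides the upper bound.

Inverting these relations gives the critical temperature $T_r$ for entanglement at large distance $r$. For the trapped chain, $k_BT_r\sim\gamma\,\hbar\omega/r$. If $\delta\to0$ is taken first, then in every dimension

$$k_BT_r\sim\frac{\hbar\omega}\pi\,\frac{\ln r}r.$$

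## VI. Entanglement phase diagram

The table lists the thresholds for a long chain in the limit $\delta\to0$.

| $k_BT/\hbar\omega$ | Property of the thermal state | Origin |
|---|---|---|
| above $0.83$ | fully separable | [2] |
| between $2/\pi$ and $0.83$ | entangled, with depth bounded in $N$ | [2], Result 2 |
| below $2/\pi$ | NPT across every bipartition, depth $N$ | Results 1 and 2 |
| below about $0.5$ | nearest neighbours entangled | [1] |
| below $T_r\sim\ln r/(\pi r)$ | half-chains at distance $r$ entangled | Result 3 |

The single block point in the diagram of [1] has become the exact curve (1). In two and three dimensions its values at $\delta\to0$ exceed the witness temperature $\hbar\omega/(\sqrt2k_B)$ given there.

Ferraro *et al.* [4] observed that $N$ separate parties cannot distil entanglement once all half-half cuts have a positive partial transpose, because any two sites lie on opposite sides of such a cut. By Result 2, this argument applies to large rings throughout $T_{\rm blocks}<T<T_{\rm crit}$, where those cuts are in fact separable. It applies at no temperature below $T_{\rm blocks}$.

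In [1], pairs of sites in a long chain were found to be entangled only when adjacent. Result 3 shows that extended regions are entangled across any distance at sufficiently low positive temperature. Without a trap, their entanglement length exceeds the thermal phonon wavelength by a logarithmic factor.

## VII. Conclusion and Outlook

We have obtained the separability temperature of two half-lattices in closed form. In one dimension it separates a phase in which all sites are genuinely entangled from one of bounded entanglement depth. The zero mode that fixes this temperature also gives a lower bound on the entanglement length, which matches our separability bound to leading order.

Three questions remain open. For $d\ge2$ we have not shown that the planar cut is the first to become separable, so the threshold for genuine multipartite entanglement is not determined there. We have not found how the depth behaves as $T$ approaches $T_{\rm blocks}$ from above. Finally, $T_r$ is known in closed form only for $r=1$, and the method of Section III may extend to other fixed distances.
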